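\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\titleformat{\section}[block]{\Large\bfseries}{\thesection.}{3pt}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}[.]

\newcommand\IR{\mathbb{R}}
\newcommand\IE{\mathbb{E}}
\newcommand\IP{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\GG{\mathcal{G}}
\newcommand\BB{\mathcal{B}}
\newcommand\tL{\tilde{L}}
\newcommand\tR{\tilde{R}}
\newcommand\tg{\tilde{g}}
\newcommand\eps{\varepsilon}
\newcommand\aaa{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\cc{\mathbf{c}}
\newcommand\dd{\mathbf{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp moment exponents for the particle system\\ of wealth redistribution}
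\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $N$-agent system associated with the Matthes--Toscani model, in which trades preserve wealth in the mean. We prove a conjecture of Cortez: unless the trades are strictly conservative or pure averages, every fortune tends to $0$, the moments of order $p<1$ vanish, and those of order $p>1$ diverge. This happens at an exact exponential rate $\lambda_N(p)$. We find its leading term as $N\to\infty$, constant included, for every $p>0$ and every Pareto index $\alpha\in(1,\infty]$. For $p<\alpha$ the rate has order $1/N$, $(\log N)/N$ or $N^{1-\alpha}$, according as $\alpha>2$, $\alpha=2$ or $\alpha<2$. For $p>\alpha$ it has a positive limit. For $p=\alpha$ it has order $N^{(1-\alpha)/2}$ if $\alpha<3$, and $1/N$ otherwise.
\end{abstract}

\section{Introduction}

\subsection{Kinetic equation}

In the model of Matthes and Toscani \cite{MT}, a trade between two agents with fortunes $v,v_*\geq0$ is the random linear map
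\begin{equation}\label{eq:rule}
(v,v_*)\mapsto(Lv+Rv_*,\ \tL v_*+\tR v).
\end{equation}
The coefficients are nonnegative and preserve wealth in the mean:
\begin{equation}\label{eq:mean}
\IE[L+\tR]=1=\IE[\tL+R].
\end{equation}
In an infinite population the distribution of wealth solves $\partial_tf_t+f_t=Q_+(f_t,f_t)$, where $Q_+(f,f)$ is the law of a uniformly chosen output of \eqref{eq:rule} for independent inputs of law $f$. The behaviour of $f_t$ is governed by the convex function
\[
S(p)=\tfrac12\IE[L^p+R^p+\tL^p+\tR^p]-1,
\]
which vanishes at $p=1$. Put $\alpha=\sup\{p>1:S(p)<0\}$, with $\alpha=1$ if the set is empty. When $\alpha>1$ there is a unique equilibrium of mean one, and $\alpha$ is its \emph{Pareto index}.

\subsection{Particle system}

In a population of $N\geq2$ agents, trades occur at rate $N/2$, each between a uniformly chosen ordered pair of distinct agents, with fresh coefficients. We write $\mathbf V_t=(V_t^1,\dots,V_t^N)$ for the fortunes and $M_t=\frac1N\sum_iV_t^i$ for their mean. Two kinds of trades play a special role, the \emph{strictly conservative} and the \emph{averaging} ones:
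\begin{align}
L+\tR=1=\tL+R\quad&\text{a.s.},\label{eq:cons}\\
L+R=1=\tL+\tR\quad&\text{a.s.}\label{eq:aver}
\end{align}
Cortez \cite[Theorem 1]{C} discovered that the finite system degenerates as soon as $L+R+\tL+\tR$ is not a.s.\ equal to $2$. In that case $V_t^1\to0$ a.s., and $\IE[(V_t^1)^p]$ tends to $0$ for $p<1$ and to $\infty$ for $p>1$, at an exponential rate which is at least
\begin{equation}\label{eq:old}
\frac N2\Big|\IE\Big(1+\frac{L+R+\tL+\tR-2}N\Big)^p-1\Big|
\sim\frac{|p(p-1)|}{4N}\operatorname{Var}(L+R+\tL+\tR).
\end{equation}

\subsection{Relevant questions}

That theorem leaves two questions open.
\begin{itemize}
\item[(Q1)] Does the system degenerate exactly when both \eqref{eq:cons} and \eqref{eq:aver} fail, as conjectured in \cite[Remark 6]{C}?
\item[(Q2)] What is the true rate $\lambda_N(p)=\lim_t\frac1t\log\IE[(V_t^1)^p]$, and how does it depend on the Pareto index, which is absent from \eqref{eq:old}?
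\end{itemize}
Theorem \ref{thm:fixed} answers (Q1) affirmatively for every $N$. Theorems \ref{thm:limit}, \ref{thm:below} and \ref{thm:critical} answer (Q2) with an asymptotic equivalent for all $p>0$ and $\alpha\in(1,\infty]$. When \eqref{eq:cons} and \eqref{eq:aver} fail and $p\neq1$, the order of $|\lambda_N(p)|$ is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &1<\alpha<2&\alpha=2&2<\alpha<3&\alpha\geq3\\ \hline
p<\alpha&N^{1-\alpha}&N^{-1}\log N&N^{-1}&N^{-1}\\
p=\alpha&N^{(1-\alpha)/2}&N^{-1/2}&N^{(1-\alpha)/2}&N^{-1}\\
p>\alpha&1&1&1&1
\end{array}
\]
For $\alpha=1$ we compute $\lim_N\lambda_N(p)$. For $p\ne1$ this limit is nonzero, except possibly in the borderline case $S'(1)=0$, where we do not determine the speed of convergence to $0$.

\subsection{Previous results}

The closest work is \cite{C}. Besides \eqref{eq:old}, it settles (Q1) for the second moment by solving a closed pair of differential equations \cite[Proposition 5]{C}; these equations also determine $\lambda_N(2)$. We know of no later improvement. Propagation of chaos on bounded time intervals is proved in \cite{CF}, and the long-time failure of the mean-field approximation for a related diffusion model was pointed out by Medo \cite{Me}.

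The system is a product of large random matrices. The almost sure Lyapunov exponent of other such products is studied in \cite{CMR} and, by non-rigorous methods, in \cite{CD,VLP}. In particular, \cite{VLP} predicts corrections in powers of $N$ that depend on a tail index. The formula for $p<1$ in Theorem \ref{thm:limit} is a form of the freezing phenomenon for polymers on trees \cite{DS}.

Several of our tools are classical. Eigenmeasures for products of positive matrices go back to Kesten \cite{K}, and transposition of the trade matrix is the duality between smoothing and potlatch processes \cite{HL}. Equilibria are fixed points of the smoothing transform \cite{DL,Liu}. Their analysis by renewal theory, which we adapt in Lemma \ref{lem:renewal}, is due to \cite{DL,Gu,Go,Liu,JO}.

\subsection{Plan of the paper}

Section \ref{sec:fixed} fixes the notation and treats (Q1). Section \ref{sec:large} treats (Q2), by integrating approximate eigenfunctions, built from the equilibrium of the transposed trade, against an exact eigenmeasure. Three technical lemmas are proved in the Appendix.

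\section{Populations of fixed size}\label{sec:fixed}

We always assume \eqref{eq:mean} and that the coefficients have finite moments of all orders; this section only uses the order $\max(1,p)$. Reversing the order of the trading pair with probability $1/2$ changes neither the process, nor $S$, nor conditions \eqref{eq:cons} and \eqref{eq:aver}. We therefore assume that
\[
(L,R,\tL,\tR)\ \text{ and }\ (\tL,\tR,L,R)\ \text{ have the same law}.
\]
All constants below refer to this symmetrized law. In particular $S(p)=\IE[L^p+R^p]-1$. Set
\[
A=L+\tR-1,\qquad B=\tL+R-1,\qquad\Theta=2+L+R+\tL+\tR.
\]

For $x\in\IR_+^N$ let $|x|=\sum_ix_i$ and $P_q(x)=\sum_ix_i^q$. Let $\Sigma=\{x\in\IR^N_+:|x|=1\}$ and $\one=(1,\dots,1)$. A trade of the pair $(i,j)$ turns $x$ into a random vector $x^{ij}$ with $|x^{ij}|=|x|+\Delta_{ij}$, where
\[
\Delta_{ij}=Ax_i+Bx_j,\qquad\IE\Delta_{ij}=0,\qquad|\Delta_{ij}|\leq\Theta(x_i+x_j).
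\]
Thus $M_t$ is a martingale. The generator is $\GG=\frac N2(Q-I)$, where
\[
QF(x)=\frac1{N(N-1)}\sum_{i\neq j}\IE F(x^{ij}).
\]
We write $\mathbf V_t=G_t\mathbf V_0$, where $G_t$ is a nonnegative random matrix independent of $\mathbf V_0$. The vector $\mathbf V_0$ is exchangeable and not a.s.\ zero.

\begin{theorem}[evolution of moments]\label{thm:fixed}
For $N\geq2$ and $p>0$ there are $\lambda=\lambda_N(p)\in\IR$ and $\rho=\rho_N(p)>0$, independent of $\mathbf V_0$, such that for $p\geq1$
\begin{equation}\label{eq:twosided}
\rho^{-1}e^{\lambda t}\,\IE M_0^p\leq\IE M_t^p\leq\IE[(V_t^1)^p]\leq\rho\,e^{\lambda t}\,\IE[(V_0^1)^p]\qquad\forall t\geq0,
\end{equation}
while for $p<1$ all three inequalities are reversed. Moreover:
\begin{itemize}
\item[(i)] If \eqref{eq:cons} or \eqref{eq:aver} holds, then $\lambda_N(p)=0$ for all $p$, and $\IP(V_t^1\to0)<1$.
\item[(ii)] Otherwise $\lambda_N(p)<0$ for $p<1$, $\lambda_N(p)>0$ for $p>1$, and $V_t^1\to0$ exponentially fast a.s.
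\end{itemize}
\end{theorem}

\begin{proof}
Identify $C(\Sigma)$ with the space of continuous $p$-homogeneous functions on $\IR_+^N$, on which $Q$ is a bounded positive operator. The map $\nu\mapsto\nu(I+Q)/\nu((I+Q)|\cdot|^p)$ is continuous on the compact convex set of exchangeable probability measures on $\Sigma$. By the Schauder--Tychonoff theorem it has a fixed point $\nu=\nu_{N,p}$. Hence, for some $\lambda\in\IR$,
\begin{equation}\label{eq:eigen}
\nu(\GG F)=\lambda\,\nu(F)\qquad\text{for all continuous $p$-homogeneous $F$},
\end{equation}
and so $\int\IE F(G_tx)\,\nu(dx)=e^{\lambda t}\nu(F)$. Put $\rho=N^{p-1}\nu(P_p)$.

Let $p\geq1$. The functions $x\mapsto\IE|G_tx|^p$ and $x\mapsto\IE P_p(G_tx)$ are convex and symmetric, so on $\Sigma$ they are minimal at $\one/N$. The vector $w=G_t^\top\one$ is exchangeable, and Jensen's inequality with weights $w_i$ gives
\[
\IE|G_tx|^p\leq\IE\Big[|w|^{p-1}\sum_iw_ix_i^p\Big]=N^{p-1}P_p(x)\,\IE|G_t\one/N|^p.
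\]
Integrating against $\nu$ yields $e^{\lambda t}\leq\rho\min_{x\in\Sigma}\IE|G_tx|^p$, which is the first inequality in \eqref{eq:twosided}. The second follows from convexity and exchangeability. Jensen's inequality with the first row of $G_t$ as weights gives
\begin{equation}\label{eq:row}
\IE[(V_t^1)^p]\leq\IE[(G_t\one)_1^p]\,\IE[(V_0^1)^p],
\end{equation}
and $\IE[(G_t\one)_1^p]=N^{p-1}\IE P_p(G_t\one/N)\leq\rho e^{\lambda t}$. This proves the third. For $p<1$, concavity reverses every step.

Under \eqref{eq:cons} or \eqref{eq:aver} we have $|G_t\one|=N$, so $\lambda=0$. Also $|G_tx|\leq N|x|$ is a bounded martingale, whose limit has mean $|x|$. With exchangeability, this proves (i).

For (ii), Jensen's inequality and \eqref{eq:eigen} with $F=|\cdot|^p$ show that $(p-1)\lambda\geq0$. Suppose that $\lambda=0$ for some $p\neq1$, and start the system from $\nu$. After any fixed number of trades, the total wealth has mean $1$ and $p$-th moment $1$, so it equals $1$ a.s. Thus there is $x\in\Sigma$ whose total wealth is a.s.\ unchanged by each of the first two trades. This property is stable under permutations and sums, so the vector $\one$ has it too.

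Starting from $\one$, the first trade gives $A+B=0$ a.s. With positive probability the second trade involves the same ordered pair. It then changes the total wealth by
\[
A'\,[(L+R)-(\tL+\tR)],
\]
where $A'$ is an independent copy of $A$. One of the two independent factors must vanish a.s. Together with $A+B=0$, this gives \eqref{eq:cons} or \eqref{eq:aver}. The signs in (ii) follow.

Finally, take $p<1$ and $0<\delta<-\lambda$. The maximal inequality for the supermartingale $|G_t\one|^p$ gives $\IP(\sup_{t\geq n}|G_t\one|^p>e^{(\lambda+\delta)n})=O(e^{-\delta n})$. We conclude by the Borel--Cantelli lemma, since $V_t^1\leq|\mathbf V_0|\,|G_t\one|$.
\end{proof}

\section{Large populations}\label{sec:large}

From now on $N\to\infty$, and $\lambda,\nu$ are as in \eqref{eq:eigen}. Constants $c,C>0$ may depend on the law of the trade and on the exponents, but not on $N$ or $x$. For a given exponent $p>1$, write
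\begin{align*}
D_y(a,b)&=(y+a+b)^p-(y+a)^p-(y+b)^p+y^p\\
&=p(p-1)\int_0^a\!\!\int_0^b(y+u+v)^{p-2}\,dv\,du,
\end{align*}
and $k_p(a,b)=\frac12\IE[D_0(La,Rb)+D_0(Ra,Lb)]$. A direct computation gives
\begin{equation}\label{eq:GP}
\GG P_p=S(p)P_p+J_p,\qquad J_p(x)=\frac1{N-1}\sum_{i\neq j}k_p(x_i,x_j).
\end{equation}
Both $D_0(a,b)$ and $k_p(a,b)$ lie between $0$ and $C(a\vee b)^{p-1}(a\wedge b)$. Hence, on $\Sigma$,
\begin{equation}\label{eq:J}
0\leq J_p\leq CN^{-1}P_{p-1}\leq CN^{-\min(1,p-1)}.
\end{equation}

\begin{theorem}[limit of the exponents]\label{thm:limit}
For every law of the trade,
\[
\lim_{N\to\infty}\lambda_N(p)=
\begin{cases}
\max(S(p),0)&\text{if }p\geq1,\\
p\min_{p\leq q\leq1}S(q)/q&\text{if }p<1.
\end{cases}
\]
If $p>1$ and $S(p)>0$, then $0\leq\lambda_N(p)-S(p)\leq CN^{-\min(1,p-1)}$.
\end{theorem}

\begin{proof}
The case $p=1$ is trivial. Let $p>1$. Since $(1+z)^p-1-pz\leq C(|z|^{p\wedge2}+|z|^p)$, on $\Sigma$ we have $\GG|\cdot|^p\leq CP_{p\wedge2}\leq CP_p^{1/p}$. Hence $\lambda^p\leq C\nu(P_p)$. By \eqref{eq:GP}, $(\lambda-S(p))\nu(P_p)=\nu(J_p)$. Thus $\lambda\geq\max(S(p),0)$ and
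\[
(\lambda-S(p))\lambda^p\leq CN^{-\min(1,p-1)},
\]
which proves both claims.

Let $p<1$. If $\alpha>1$, the asserted limit is $0$; it follows from Theorem \ref{thm:fixed}(i) and Theorem \ref{thm:below}, whose proof does not use the present result. So let $\alpha=1$, that is, $S'(1)\geq0$, and let $q$ minimize $S(q)/q$ on $[p,1]$. The upper bound follows from $|x|^p\leq P_q(x)^{p/q}$, $\GG P_q\leq S(q)P_q$ and Jensen's inequality.

For the lower bound, note that $qS'(q)\geq S(q)$, with equality unless $q=p$. Let $X_s^i(t)$ be the fortunes obtained from $\one$, with the same trades, when every coefficient is raised to the power $s$. Then $\IE X_s^1=e^{tS(s)}$, $\IE[(X_q^1)^2]\leq e^{Ct}$, and
\[
\tfrac d{dt}\IE[X_q^1X_q^2]=2S(q)\IE[X_q^1X_q^2]+O(e^{Ct}/N).
\]
For $1<\beta\leq2$, the inequality $(a+b)^\beta\leq a^\beta+b^\beta+C(ab)^{\beta/2}$ gives
\[
\tfrac d{dt}\IE[(X_q^1)^\beta]\leq S(q\beta)\IE[(X_q^1)^\beta]+C\,\IE[X_q^1X_q^2]^{\beta/2}.
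\]
By convexity $S(q\beta)\geq\beta S(q)$, so $\limsup_N\IE[(X_q^1)^\beta]\leq(1+Ct)e^{tS(q\beta)}$. Also $\IE[(X_1^1)^p]\leq e^{\lambda t}$, by the reverse of \eqref{eq:row} with $\mathbf V_0$ of law $\nu$.

Now $X_s^1$ is a sum over paths of the $s$-th powers of their weights, so $X^1_{q+\eta(1-q)}\leq(X_1^1)^\eta(X_q^1)^{1-\eta}$. For small $\eta>0$, take expectations, apply H\"older's inequality, and let first $N$ and then $t$ tend to infinity. We get
\[
S(q+\eta(1-q))\leq\frac\eta p\liminf_N\lambda+\Big(1-\frac\eta p\Big)S\Big(q\,\frac{1-\eta}{1-\eta/p}\Big).
\]
Differentiating at $\eta=0$ gives $\liminf_N\lambda\geq S(q)+(p-q)S'(q)=pS(q)/q$.
\end{proof}

In the rest of the paper $\alpha>1$. It is classical \cite{DL,Liu} that each of the equations
\[
Z\overset d=LZ_1+RZ_2,\qquad W\overset d=LW_1+\tR W_2
\]
then has a nonnegative solution of mean one, unique in law, with finite moments of all orders smaller than $\alpha$. Subscripts denote independent copies, independent of the coefficients. The law of $Z$ is the equilibrium of the kinetic equation, and that of $W$ is the equilibrium for the transposed trade. By symmetry, both
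\[
W_1'=LW_1+\tR W_2\qquad\text{and}\qquad W_2'=RW_1+\tL W_2
\]
have the law of $W$.

When $\alpha>2$ we use the constants of \cite{C}: $\aaa=-S(2)$, $\bb=2\IE[LR]$, $\cc=2\IE[L\tR]$ and $\dd=1-\IE[L\tL+R\tR]$. Then $\IE Z^2=\bb/\aaa$, $\IE W^2=\cc/\aaa$, $\cc=\aaa+\IE A^2$ and $\bb=\dd+\IE[AB]$. Therefore
\begin{equation}\label{eq:sigma}
\sigma^2:=\operatorname{Cov}(W_1',W_2')=\frac{\bb\cc-\aaa\dd}{\aaa}=\frac12\IE[(A+B)^2]+\IE[A^2]\operatorname{Var}Z.
\end{equation}
The last term is positive when \eqref{eq:cons} and \eqref{eq:aver} fail.

When $\alpha<\infty$ we have $S(\alpha)=0<S'(\alpha)$. Taking the exponent $\alpha$ in $D_0$, we set
\[
g=\IE D_0(LZ_1,RZ_2),\qquad\tg=\IE D_0(LW_1,\tR W_2),\qquad\kappa=\frac{g\tg}{S'(\alpha)}.
\]
These are finite by the bound on $D_0$. They are positive because $S(0+)>0$ forces $\IP(LR>0)>0$ and $\IP(L\tR>0)>0$. We call the trade \emph{arithmetic} if the nonzero values of $L$ and $R$ lie a.s.\ in $e^{\ell\mathbb Z}$ for some $\ell>0$, which we take maximal.

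\begin{theorem}[below the Pareto index]\label{thm:below}
Assume that $\alpha>1$ and that \eqref{eq:cons} and \eqref{eq:aver} fail. Let $0<p<\alpha$, $p\neq1$. Then $C^{-1}\leq\rho_N(p)\leq C$, and
\[
\lambda_N(p)\sim
\begin{cases}
\binom p2\,\sigma^2\,N^{-1}&\text{if }2<\alpha\leq\infty,\\[4pt]
\binom p2\,\kappa\,N^{-1}\log N&\text{if }\alpha=2,\\[4pt]
\dfrac{\Gamma(-\alpha)\Gamma(\alpha-p)}{\Gamma(-p)}\,\kappa\,N^{1-\alpha}&\text{if $\alpha<2$, non-arithmetic case}.
\end{cases}
\]
If $\alpha<2$ and the trade is arithmetic, then $\lambda_N(p)\sim\Psi_p(\log N)N^{1-\alpha}$, where $\Psi_p$ is continuous, $\ell$-periodic and nowhere zero.
\end{theorem}

One more constant appears at $p=\alpha\geq3$. For functions on $\IR_+^2$ define
\[
\BB F(a,b)=\tfrac12\IE[F(La,b)+F(Ra,b)+F(a,Lb)+F(a,Rb)],
\]
and put $\tau=\sum_{n\geq0}\IE[(\BB^nk_\alpha)(L,\tR)]$. We will see that the series converges geometrically.

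\begin{theorem}[at the Pareto index]\label{thm:critical}
If $1<\alpha<3$, then
\[
\lambda_N(\alpha)\sim\sqrt{g\tg}\;N^{(1-\alpha)/2}.
\]
If $3\leq\alpha<\infty$, then
\[
\lim_{N\to\infty}N\lambda_N(\alpha)=
\begin{cases}
\frac12\Big(3\sigma^2+\tau+\sqrt{(3\sigma^2-\tau)^2+4g\tg}\,\Big)&\text{if }\alpha=3,\\[4pt]
\max\big\{\binom\alpha2\sigma^2,\ \tau\big\}&\text{if }\alpha>3.
\end{cases}
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item When \eqref{eq:cons} and \eqref{eq:aver} fail and $\alpha>1$, the bound \eqref{eq:old} is never asymptotically sharp. Even for $\alpha>2$ and $p<\alpha$, it misses the last term of \eqref{eq:sigma}. For the example in \cite[Remark 6]{C}, with $L,R$ independent and uniform on $[0,1]$, $\tL=1-L$ and $\tR=1-R$, the bound is $0$, whereas $\lambda_N(p)\sim p(p-1)/(24N)$.
\item In Theorem \ref{thm:below}, if $\mathbf V_0=\one$, then $\IE[(V_t^1)^p]$ is comparable to $e^{\lambda_N(p)t}$ uniformly in both $N$ and $t$. So the moments below $\alpha$ remain of order one exactly for $t=O(N)$, $O(N/\log N)$ or $O(N^{\alpha-1})$ in the three cases.
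\item For $\alpha=2$ we have $g=\bb$ and $\tg=\cc$. Then $\lambda_N(2)\sim\sqrt{\bb\cc/N}$, in agreement with the differential equations of \cite{C}.
\end{itemize}
\end{remark}

To prove these theorems we must locate the mass of $\nu$. For $x\in\Sigma$ let $\mu_x=\frac1N\sum_i\delta_{Nx_i}$. A sequence of points $x=x^N\in\Sigma$ is \emph{spread} if $\max_ix_i\to0$, and \emph{typical} if $\mu_x$ converges weakly to the law of $Z$. All these measures have mean one, so along a typical sequence they are uniformly integrable; in particular, typical sequences are spread.

We use two elementary facts. First, along a spread sequence, $\sum_ix_iW_i\to1$ in $L^q$ for every $1\leq q<\alpha$, as one sees by truncating the $W_i$. Second, suppose that $\mu_x$ converges to the law of $Z$ in $\nu$-probability. If uniformly bounded functions $F_N$ have one and the same limit along all typical sequences, then $\nu(F_N)$ has that limit. The same holds for spread sequences if $\nu(P_2)\to0$.

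\begin{lemma}[concentration of the eigenmeasure]\label{lem:conc}
Assume that \eqref{eq:cons} fails, $p\neq1$ and $\lambda=\lambda_N(p)\to0$. Then:
\begin{itemize}
\item[(i)] $\nu(P_2)\leq C(|\lambda|+N^{-1})$;
\item[(ii)] $\nu(P_q)\leq C(|\lambda|+N^{1-q})$ whenever $1<q<\alpha$ and $q\leq2$;
\item[(iii)] if $\lambda=O(N^{-\delta})$ for some $\delta>0$, then $\mu_x$ converges weakly to the law of $Z$ in $\nu$-probability.
\end{itemize}
\end{lemma}

Let $\varphi(u)=\IE e^{-uW}$ and $r(u)=\varphi(u)-1+u$.

\begin{lemma}[Laplace transform of $W$]\label{lem:renewal}
Let $u\to0$. If $\alpha=2$, then $r(u)\sim\frac{\tg}{2S'(2)}u^2\log\frac1u$. If $\alpha<2$, then $r(u)=u^\alpha(\Pi(\log u)+o(1))$. Here $\Pi\equiv\Gamma(-\alpha)\tg/S'(\alpha)$ in the non-arithmetic case, and $\Pi$ is positive, continuous and $\ell$-periodic otherwise.
\end{lemma}

Below the Pareto index our test function is $H_p(x)=\IE(\sum_ix_iW_i)^p$. At $p=\alpha$ it is infinite, and we subtract the divergent part.

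\begin{lemma}[critical test function]\label{lem:K}
Let $\alpha<\infty$ and
\[
K(x)=\IE\Big[\Big(\sum_ix_iW_i\Big)^\alpha-\sum_i(x_iW_i)^\alpha\Big].
\]
Then $K$ is continuous, $0\leq K\leq C$ on $\Sigma$, and $K\to1$ along spread sequences. Moreover $\GG K=\tg P_\alpha+\mathcal R$, where, on $\Sigma$:
\begin{itemize}
\item[(i)] if $\alpha\leq2$, then $|\mathcal R|\leq C_\delta N^{1-\alpha+\delta}$ for every $\delta\in(0,1)$;
\item[(ii)] if $\alpha>2$, then $|\mathcal R|\leq C/N$, and $N\mathcal R\to\binom\alpha2\sigma^2$ along spread sequences.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Let $\eps_N$ be $N^{-1}$, $N^{-1}\log N$ or $N^{1-\alpha}$, according as $\alpha>2$, $\alpha=2$ or $\alpha<2$. On $\Sigma$, the function $H_p$ lies between $1$ and $\IE W^p$, and it tends to $1$ along spread sequences. We will show that $\eps_N^{-1}\GG H_p$ is uniformly bounded and compute its limit along typical sequences. This suffices. Indeed, $\lambda=\nu(\GG H_p)/\nu(H_p)$ is then $O(\eps_N)$, so Lemma \ref{lem:conc}(iii) applies and $\lambda/\eps_N$ has the same limit.

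\emph{Step 1: $2\leq p<\alpha$.} Let $Y=Y_{ij}$ have the law of $\sum_{l\neq i,j}x_lW_l$ and be independent of $W_1$, $W_2$ and the coefficients. Then $\IE H_p(x^{ij})=\IE(Y+x_iW_1'+x_jW_2')^p$. Since $W_1'$ and $W_2'$ have the law of $W$, for every $1<p<\alpha$ we obtain
\begin{equation}\label{eq:GH}
\GG H_p(x)=\frac1{2(N-1)}\sum_{i\neq j}\IE\big[D_Y(x_iW_1',x_jW_2')-D_Y(x_iW_1,x_jW_2)\big].
\end{equation}
For $p\geq2$ we have $D_y(a,b)\leq Cab(y+a+b)^{p-2}$. So the bracket is at most
\[
Cx_ix_j\Theta^p(1+Y)^{p-2}(1+W_1+W_2)^p
\]
in absolute value, and $|\GG H_p|\leq C/N$. Along a spread sequence, $Y\to1$ in $L^p$ uniformly in $i,j$. By uniform integrability, each expectation in \eqref{eq:GH} is then $x_ix_j(p(p-1)\sigma^2+o(1))$, uniformly. Thus $N\GG H_p\to\binom p2\sigma^2$.

\emph{Step 2: the uniform bound for $p<2$.} We use
\[
y^p=\frac1{\Gamma(-p)}\int_0^\infty\big(e^{-\theta y}-1+\theta y\,1_{p>1}\big)\,\theta^{-1-p}\,d\theta.
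\]
With $\Phi_\theta(x)=\prod_i\varphi(\theta x_i)$, and since $\GG|\cdot|=0$, this gives
\begin{gather}
\GG H_p=\frac1{\Gamma(-p)}\int_0^\infty\GG\Phi_\theta\;\theta^{-1-p}\,d\theta,\label{eq:Laplace}\\
\GG\Phi_\theta(x)=\frac1{2(N-1)}\sum_{i\neq j}\chi(\theta x_i,\theta x_j)\prod_{l\neq i,j}\varphi(\theta x_l),\notag
\end{gather}
where
\[
\chi(u,v)=\IE[\varphi(Lu+Rv)\varphi(\tR u+\tL v)]-\varphi(u)\varphi(v)=\operatorname{Cov}(e^{-uW_1'},e^{-vW_2'}).
\]
For $u\leq1$ let $\omega(u)$ be $u$, $u\sqrt{\log(e/u)}$ or $u^{\alpha/2}$ in the three cases, and let $\omega(u)=1$ for $u>1$. This function is concave. We have $\operatorname{Var}(e^{-uW})\leq\IE(1-e^{-uW})^2\leq2r(u)\wedge1$. So Lemma \ref{lem:renewal}, or $\IE W^2<\infty$ when $\alpha>2$, yields $|\chi(u,v)|\leq C\omega(u)\omega(v)$. Fix $q\in(p\vee1,\alpha\wedge2)$. In each case,
\begin{equation}\label{eq:omega}
N\omega(s/N)^2\leq C\eps_N(s^q+s^2)\qquad\forall s\geq0.
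\end{equation}
Concavity of $1-\varphi$ gives $\varphi(u)\leq e^{-c(u\wedge1)}$. Taking $s=\sum_i(\theta x_i\wedge1)\leq\theta$, we get
\[
|\GG\Phi_\theta(x)|\leq\frac CNe^{-cs}\Big(\sum_i\omega(\theta x_i\wedge1)\Big)^2\leq Ce^{-cs}N\omega(s/N)^2\leq C\eps_N(\theta\wedge1)^q.
\]
Hence $|\GG H_p|\leq C\eps_N$, and dominated convergence applies in \eqref{eq:Laplace}.

\emph{Step 3: the limit for $p<2$.} Put $\chi_N(a,b)=N\eps_N^{-1}\chi(a/N,b/N)$. By \eqref{eq:omega}, $|\chi_N(a,b)|\leq C(1+a)(1+b)$. Suppose that $\chi_N\to\chi_\infty$ locally uniformly. Along a typical sequence the products in $\GG\Phi_\theta$ tend to $e^{-\theta}$ uniformly in $i,j$. Uniform integrability of $\mu_x$ then gives
\begin{equation}\label{eq:limit}
\eps_N^{-1}\GG H_p\to\frac1{2\Gamma(-p)}\int_0^\infty\IE[\chi_\infty(\theta Z_1,\theta Z_2)]\,e^{-\theta}\theta^{-1-p}\,d\theta.
\end{equation}
If $\alpha>2$, the covariance formula gives $\chi_\infty(a,b)=\sigma^2ab$, and the limit is $\binom p2\sigma^2$.

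If $\alpha\leq2$, we use the identity
\begin{equation}\label{eq:product}
\varphi(u)\varphi(v)=1-u-v+r(u)+r(v)+(1-\varphi(u))(1-\varphi(v)).
\end{equation}
It shows that $\chi(u,v)=\IE[r(Lu+Rv)+r(Ru+Lv)]-r(u)-r(v)+O((u+v)^2)$. By Lemma \ref{lem:renewal}, the convex functions $N\eps_N^{-1}r(u/N)$ are bounded by $C(1+u)^2$ and converge locally uniformly to a limit $r_\infty$. (In the arithmetic case with $\alpha<2$, we first pass to a subsequence on which $\log N\to z$ modulo $\ell$.) Since $N\eps_N\to\infty$,
\[
\chi_\infty(a,b)=\IE[r_\infty(La+Rb)+r_\infty(Ra+Lb)]-r_\infty(a)-r_\infty(b).
\]
If $\alpha=2$ or the trade is non-arithmetic, then $r_\infty(u)=c_0u^\alpha$, with $c_0$ the constant in Lemma \ref{lem:renewal}. Thus $\chi_\infty=2c_0k_\alpha$, and \eqref{eq:limit} equals $c_0g\,\Gamma(\alpha-p)/\Gamma(-p)$, as claimed.

In the remaining case $r_\infty(u)=u^\alpha\Pi(\log u-z)$, and \eqref{eq:limit} defines $\Psi_p(z)$. This is continuous in $z$ by dominated convergence, since $|\chi_\infty(a,b)|\leq C(ab)^{\alpha/2}$. The function $r_\infty$ is convex, vanishes at $0$, and is not linear near $0$, so it is strictly superadditive. Periodicity gives $\IE[r_\infty(La)+r_\infty(Ra)]=r_\infty(a)$. As $\IP(LR>0)>0$, we get $\chi_\infty(a,b)>0$ for $a,b>0$, and so $\Psi_p(z)\neq0$.

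\emph{Step 4: the prefactor.} Recall that $\rho=\int\!\int v^p\mu_x(dv)\nu(dx)$. For $p<1$, Lemma \ref{lem:conc}(iii) gives $\rho\to\IE Z^p>0$. For $p>1$ we have $\rho\geq1$, while \eqref{eq:GP} and \eqref{eq:J} give
\[
|S(p)|\,\rho\leq N^{p-1}\nu(J_p)\leq CN^{p-2}\nu(P_{p-1})\leq C\rho^{1-1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Conditions \eqref{eq:cons} and \eqref{eq:aver} both fail, since either would make $S$ nonincreasing. So $\lambda>0$, and $\lambda\to0$ by Theorem \ref{thm:limit}. Lemma \ref{lem:conc}(i) gives $\nu(P_2)\to0$, hence $\nu(K)\to1$. Write $J=J_\alpha$ and $k=k_\alpha$. Applying \eqref{eq:eigen} to $P_\alpha$ and to $K$, we find
\begin{equation}\label{eq:pair}
\lambda\,\nu(P_\alpha)=\nu(J),\qquad\lambda\,\nu(K)=\tg\,\nu(P_\alpha)+\nu(\mathcal R),
\end{equation}
and therefore
\begin{equation}\label{eq:quad}
\lambda^2\nu(K)=\tg\,\nu(J)+\lambda\,\nu(\mathcal R).
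\end{equation}
Let $\beta=\min(\alpha-1,2)$. By \eqref{eq:J}, and by Lemma \ref{lem:conc}(ii) with $q=\beta$ when $\alpha>2$, we have $\nu(J)\leq C(N^{-\beta}+\lambda/N)$. With \eqref{eq:quad} and Lemma \ref{lem:K}, this yields $\lambda=O(N^{-\beta/2})$.

\emph{The case $\alpha<3$.} Take $q=(\alpha+1)/2$. Lemma \ref{lem:conc} shows that $\nu(N^{q-1}P_q)\leq C$ and that $\mu_x$ converges to the law of $Z$ in $\nu$-probability. Now
\[
N^{\alpha-1}J(x)=\frac1{N(N-1)}\sum_{i\neq j}k(Nx_i,Nx_j).
\]
Because $\alpha<3$, we have $q>\alpha-1$. The pairs with $Nx_i\vee Nx_j>u$ contribute at most
\[
C\int_{v>u}v^{\alpha-1}\mu_x(dv)\leq Cu^{\alpha-1-q}N^{q-1}P_q(x),
\]
whose $\nu$-integral tends to $0$ as $u\to\infty$, uniformly in $N$. Hence $N^{\alpha-1}\nu(J)\to\IE k(Z_1,Z_2)=g$. Since $\nu(\mathcal R)=o(N^{(1-\alpha)/2})$, the claim follows from \eqref{eq:quad}.

\emph{The case $\alpha\geq3$.} Here $\lambda=O(1/N)$, and we need a third test function to evaluate $\nu(J)$. Since $\IP(LR>0)>0$, the function $k(a,b)$ is bounded above and below by positive multiples of $a^{\alpha-1}b+ab^{\alpha-1}$. Also
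\[
0\leq a^2\partial_a^2k(a,b)\leq C(a^{\alpha-1}b+a^2b^{\alpha-2}).
\]
The positive operator $\BB$ commutes with $a^2\partial_a^2$ and multiplies $a^sb^{\alpha-s}$ by $1+\frac12(S(s)+S(\alpha-s))$. This factor is smaller than $1$ for $s\in\{1,2,\alpha-1\}$. Thus $h=\frac12\sum_{n\geq0}\BB^nk$ converges geometrically to a continuous, symmetric, $\alpha$-homogeneous function, convex in each variable. It satisfies
\begin{gather}
2(\BB h-h)=-k,\qquad0\leq h\leq Ck,\qquad2\,\IE h(L,\tR)=\tau,\notag\\
0\leq h(a+a',b)-h(a,b)-h(a',b)\leq Caa'b\,(a+a'+b)^{\alpha-3}.\label{eq:defect}
\end{gather}
Separate convexity and homogeneity bound the partial derivatives of $h$ by $C(a+b)^{\alpha-1}$. Distinguishing $a\geq b$ from $a<b$, we deduce that
\begin{equation}\label{eq:self}
\IE h(La+Rb,\tR a+\tL b)-h(a,b)=\tfrac\tau2(a^\alpha+b^\alpha)+O(k(a,b)).
\end{equation}

Let $U(x)=\sum_{i\neq j}h(x_i,x_j)$. In $\GG U$, the terms of $U$ whose two indices both trade contribute $\tau P_\alpha+O(J)$, by \eqref{eq:self}. The terms with exactly one trading index contribute
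\[
\frac{N-2}{N-1}\sum_{i\neq l}2(\BB h-h)(x_i,x_l)+\mathcal E=-(N-2)J+\mathcal E,
\]
where
\[
\mathcal E(x)=\frac2{N-1}\sum_{i,j,l\text{ distinct}}\IE\big[h(Lx_i+Rx_j,x_l)-h(Lx_i,x_l)-h(Rx_j,x_l)\big].
\]
Since $U\leq CNJ$, we have $\lambda\nu(U)=O(\nu(J))$. So \eqref{eq:eigen} gives $(N+O(1))\nu(J)=\tau\nu(P_\alpha)+\nu(\mathcal E)$. Combining this with \eqref{eq:pair} and Lemma \ref{lem:K}(ii), we obtain
\[
(N\lambda-\tau+o(1))\,\nu(P_\alpha)=\nu(\mathcal E),\qquad
\tg\,N\nu(P_\alpha)=N\lambda-\tbinom\alpha2\sigma^2+o(1).
\]
As $\mathcal E\geq0$ and $\nu(P_\alpha)>0$, every limit point $z$ of $N\lambda$ satisfies
\begin{equation}\label{eq:z}
z\geq\max\big\{\tau,\tbinom\alpha2\sigma^2\big\},\qquad(z-\tau)\big(z-\tbinom\alpha2\sigma^2\big)=\tg\lim_NN\nu(\mathcal E).
\end{equation}
It remains to compute the last limit. By \eqref{eq:defect}, $N\mathcal E\leq C\max_ix_i^{\alpha-3}$, so it is $0$ if $\alpha>3$. If $\alpha=3$, then $k(a,b)=k_0ab(a+b)$ for a constant $k_0$, and $h=k/\aaa$. Each expectation in $\mathcal E$ then equals $k_0\bb\,x_ix_jx_l/\aaa$. Along spread sequences, therefore, $N\mathcal E\to2k_0\bb/\aaa=2k_0\IE Z^2=g$. In both cases \eqref{eq:z} determines $z$ as stated.
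\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
(i) On $[-1,\infty)$ the function $(1+z)^p-1-pz$ has constant sign and absolute value at least $c(z^2\wedge1)$. So \eqref{eq:eigen} with $F=|\cdot|^p$ gives
\[
|\lambda|\geq\frac c{N-1}\int\sum_{i\neq j}\IE[\Delta_{ij}^2\wedge1]\,\nu(dx).
\]
Since \eqref{eq:cons} fails, there is $\eta\in(0,1)$ with $\IP(|A|\geq2\eta,\,|B|\leq1/\eta)>0$. Thus $\IE[\Delta_{ij}^2\wedge1]\geq cx_i^2$ whenever $x_j\leq\eta^2x_i$. If $x_i\geq2\eta^{-2}/(N-1)$, this holds for at least half of the indices $j\neq i$. The remaining $i$ contribute at most $2\eta^{-2}/(N-1)$ to $P_2$.

(ii) Take $F(x)=|x|^{p-q}P_q(x)$. For $x\in\Sigma$ write $\Delta=\Delta_{ij}$, $s=x_i+x_j$ and $d=P_q(x^{ij})-P_q(x)$, so that $|d|\leq C\Theta^2s$. We claim that
\[
F(x^{ij})-F(x)=d+(p-q)P_q(x)\Delta+O(\Theta^{p+4}s^2).
\]
For $|\Delta|\leq1/2$ this is Taylor's formula. Otherwise $\Theta s>1/2$, and each term is bounded by the error term, because $F(x^{ij})\leq\Theta^p$. Now $\IE\Delta=0$ and $\frac1{N-1}\sum_{i\neq j}(x_i+x_j)^2\leq4P_2$. Hence $\GG F=\GG P_q+O(P_2)$ on $\Sigma$. By \eqref{eq:eigen}, \eqref{eq:GP} and \eqref{eq:J},
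\[
(\lambda-S(q))\,\nu(P_q)\leq C(N^{1-q}+\nu(P_2)).
\]
Since $S(q)<0$ and $\lambda\to0$, the claim follows from (i).

(iii) Fix $\theta>0$. Let $\psi(\theta)=\IE e^{-\theta Z}$, $m_\theta(x)=\frac1N\sum_le^{-\theta Nx_l/|x|}$ and $F(x)=|x|^p(m_\theta(x)-\psi(\theta))^2$, with $F(0)=0$. For $x\in\Sigma$ and $|\Delta|\le 1/2$ we have $m_\theta(x^{ij})=m(\Delta)+e(\Delta)/N$, where
\[
m(z)=\frac1N\sum_le^{-\theta Nx_l/(1+z)},\qquad
e(z)=\sum_{l\in\{i,j\}}\Big(e^{-\theta Nx_l^{ij}/(1+z)}-e^{-\theta Nx_l/(1+z)}\Big).
\]
On $[-\frac12,\frac12]$ these functions and their first two derivatives are bounded by absolute constants. As in (ii), it follows that for every value of $\Delta$,
\[
F(x^{ij})-F(x)=b(x)\Delta+\frac2N(m_\theta(x)-\psi(\theta))\,e(0)+O(\Theta^{p+4}s^2+N^{-2}),
\]
where $b(x)$ is bounded and does not depend on the trade. Summing over the pairs,
\[
\GG F=2(m_\theta-\psi(\theta))\big(\IE[m_{L\theta}m_{R\theta}]-m_\theta\big)+O(P_2+N^{-1}).
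\]
Let $u_N(\theta)=\|m_\theta-\psi(\theta)\|_{L^2(\nu)}\leq1$. We have $\psi(\theta)=\IE[\psi(L\theta)\psi(R\theta)]$ and $\nu(\GG F)=\lambda\nu(F)\to0$. The Cauchy--Schwarz inequality therefore gives
\[
u_N(\theta)^2\leq u_N(\theta)\,\IE[u_N(L\theta)+u_N(R\theta)]+o(1).
\]
Thus $u=\limsup_Nu_N$ satisfies $u(\theta)\leq\IE[u(L\theta)+u(R\theta)]$.

Choose $1<q<\min(\alpha,2,1+\delta)$. Both $\mu_x$ and $Z$ have mean one. So $|m_\theta-\psi(\theta)|$ is at most $\theta$, and also at most $\theta^q(N^{q-1}P_q+\IE Z^q)$. Multiplying the two bounds and using (ii), we get $u(\theta)\leq C\theta^{q'}$ with $q'=(1+q)/2$. Iterating the inequality for $u$ gives $u(\theta)\leq C\theta^{q'}(1+S(q'))^n\to0$. Hence the Laplace transforms converge in probability, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renewal}]
Let $(\xi_n)$ be the random walk from $0$ whose step satisfies
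\[
\IE F(\xi_1)=\IE[L^\alpha F(\log L)+R^\alpha F(\log R)],
\]
where terms with a zero coefficient are omitted. The mean step is $S'(\alpha)>0$. Put
\[
y(s)=e^{-\alpha s}r(e^s),\qquad\zeta(s)=e^{-\alpha s}\IE[(1-\varphi(Le^s))(1-\varphi(\tR e^s))].
\]
The fixed point equation for $W$ and \eqref{eq:product} give $y(s)=\IE y(s+\xi_1)+\zeta(s)$. For $1<q<\alpha$ we have $r(u)\leq Cu^q$ and $\IE e^{(q-\alpha)\xi_n}=(1+S(q))^n\to0$. Hence
\[
y(s)=\sum_{n\geq0}\IE\zeta(s+\xi_n),
\]
and the renewal measure of $(-\infty,0]$ is finite. The function $\zeta$ is positive, continuous, and at most $C\min(e^{(2-\alpha)s},e^{-\alpha s})$.

If $\alpha<2$, then $\zeta$ is directly Riemann integrable, and we apply the renewal theorem on the line \cite[XI.9]{F} as $s\to-\infty$. In the arithmetic case it gives the claim with $\Pi(s)=\frac\ell{S'(\alpha)}\sum_{j\in\mathbb Z}\zeta(s+j\ell)$. Otherwise it gives $y(s)\to\int\zeta/S'(\alpha)$. Here $\int\zeta=\Gamma(-\alpha)\tg$, because
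\[
\int_0^\infty(1-e^{-au})(1-e^{-bu})u^{-1-\alpha}du=\Gamma(-\alpha)[(a+b)^\alpha-a^\alpha-b^\alpha].
\]
If $\alpha=2$, then $\zeta(s)\to\IE[L\tR]=\tg/2$ as $s\to-\infty$. The renewal measure is uniformly bounded on unit intervals, and its mass on $(-\infty,t]$ is equivalent to $t/S'(2)$. Hence $y(s)\sim\tg|s|/(2S'(2))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
For $1<p\leq\alpha$ define $K_p$ like $K$, with the exponent $p$. With $Y_i=\sum_{l\neq i}x_lW_l$,
\[
K_p(x)=\sum_ix_i\,\IE\Big[W_i\big((Y_i+x_iW_i)^{p-1}-(x_iW_i)^{p-1}\big)\Big].
\]
On $\Sigma$ the integrand lies between $0$ and $C[(1+W_i)(1+Y_i)]^{1\vee(\alpha-1)}$. The two factors are independent and the exponent is smaller than $\alpha$. This proves the assertions about $K$. It also shows that $\GG K_p\to\GG K$ pointwise as $p\uparrow\alpha$.

For $p<\alpha$ we have $K_p=H_p-\IE[W^p]P_p$ and $-S(p)\IE W^p=\IE D_0(LW_1,\tR W_2)$. Thus \eqref{eq:GP} and \eqref{eq:GH} give
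\begin{equation}\label{eq:GK}
\GG K_p=\IE[D_0(LW_1,\tR W_2)]\,P_p+\frac1{2(N-1)}\sum_{i\neq j}\IE\,\Xi_{ij},
\end{equation}
where, with $a_1=Lx_iW_1$, $b_1=Rx_jW_1$, $a_2=\tR x_iW_2$ and $b_2=\tL x_jW_2$,
\[
\Xi_{ij}=D_Y(a_1+a_2,b_1+b_2)-D_0(a_1,b_1)-D_0(a_2,b_2)-D_Y(x_iW_1,x_jW_2).
\]
Splitting the rectangle of integration in the first term into four, we get
\begin{align*}
\Xi_{ij}={}&(D_Y-D_0)(a_1,b_1)+(D_{Y+a_1+b_1}-D_0)(a_2,b_2)\\
&+D_{Y+b_1}(a_1,b_2)+D_{Y+a_1}(a_2,b_1)-D_Y(x_iW_1,x_jW_2).
\end{align*}
The bounds below are uniform for $p\leq\alpha$ close to $\alpha$, and involve only powers of $Y,W_1,W_2$ that stay strictly below $\alpha$. So dominated convergence extends \eqref{eq:GK} to $p=\alpha$, and its last term is $\mathcal R$.

(i) Let $p\leq2$. Then $0\leq z^{p-2}-(y+z)^{p-2}\leq y^\delta z^{p-2-\delta}$. Using $u+v\geq\sqrt{uv}$ in the integral defining $D_y$, we obtain
\[
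|(D_y-D_0)(a,b)|\leq Cy^\delta(ab)^{(p-\delta)/2},\qquad D_y(a,b)\leq C(ab)^{p/2}.
\]
Consequently
\[
|\Xi_{ij}|\leq C\Theta^2(x_ix_j)^{(p-\delta)/2}\Big[Y^\delta W_1^{p-\delta}+(Y+W_1)^\delta W_2^{p-\delta}+(W_1W_2)^{p/2}\Big].
\]
Hence $|\mathcal R|\leq CN^{-1}\big(\sum_ix_i^{(\alpha-\delta)/2}\big)^2\leq CN^{1-\alpha+\delta}$.

(ii) Fix $0<\delta<\min(1,\alpha-2)$ and let $2+\delta\leq p\leq\alpha$. Then
\[
|(D_y-D_0)(a,b)|\leq Cab\,y^\delta(y+a+b)^{p-2-\delta},\qquad D_y(a,b)\leq Cab(y+a+b)^{p-2}.
\]
Consequently
\[
|\Xi_{ij}|\leq Cx_ix_j\,\Theta^\alpha(1+Y)^{\alpha-2}(1+W_1)^{\alpha-\delta}(1+W_2)^{\alpha-\delta},
\]
and $|\mathcal R|\leq C/N$. Now take $p=\alpha$ and a spread sequence. For any choice of pairs with $x_ix_j>0$, the variables $\Xi_{ij}/(x_ix_j)$ are uniformly integrable by the last bound. They converge in probability to $\alpha(\alpha-1)(W_1'W_2'-W_1W_2)$, since $Y\to1$ and the $D_0$ terms are negligible for $\alpha>2$. As $\sum_{i\neq j}x_ix_j\to1$, we conclude that $N\mathcal R\to\binom\alpha2\sigma^2$.
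\end{proof}

\end{document}
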